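\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\title{Darcy's law for the planar compressible Navier--Stokes system in perforated domains: a transition at hole size $\e^2$}
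\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We homogenize the evolutionary compressible Navier--Stokes system, at fixed Mach number, in a planar domain with holes of size $\e^\alpha$ at mutual distance $\e$. For every $\alpha>1$ and every adiabatic exponent $\gamma>2$, finite energy weak solutions with general initial data converge, along subsequences, to solutions of Darcy's law. For $\alpha\le2$ the permeability is that of an incompressible fluid. For $\alpha>2$ it is strictly larger, and it is an explicit function of $\alpha$ and of the bulk viscosity. In the plane and for $\gamma>2$, this proves the analogue of a conjecture of H\"ofer, Kowalczyk and Schwarzacher and answers their question about the limit beyond the conjectured range.
\end{abstract}

\section{Introduction}
\subsection{Background}

We study a viscous compressible gas flowing through a dilute periodic array of obstacles in the plane. Our aim is to find the filtration law when no low Mach number limit is taken.

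Let $\Omega\subset\RR^2$ be a bounded smooth domain, and let $B_R$ be the disc of radius $R$ centered at $0$. The model hole $T_0\subset B_1$ is the closure of a smooth simply connected domain containing $0$. The cells are those squares $Q_i=x_i+\e(-\frac12,\frac12)^2$, $x_i\in\e\mathbb{Z}^2$, whose closures lie in $\Omega$. For a fixed $\alpha>1$ we set
\begin{equation}\label{domain}
a=\e^\alpha,\qquad \Omega_\e=\Omega\setminus\bigcup_i(x_i+aT_0),\qquad J=\log\frac{\e}{a},\qquad \sigma^2=\e^2J .
\end{equation}
Since $\sigma\to0$, these are large holes in the classification of Allaire \cite{All}.

For incompressible fluids such holes lead to Darcy's law. Tartar \cite{Tar} proved this for the Stokes system with $\alpha=1$, and Allaire \cite{All} for dilute holes. In the planar dilute case the limit velocity is $(4\pi\mu)^{-1}$ times the driving force, whatever the shape of $T_0$. The evolutionary Navier--Stokes system was treated by Mikeli\'c \cite{Mik} for $\alpha=1$, and by Lu and Yang \cite{LY} for dilute holes in three dimensions.

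For compressible fluids, Masmoudi \cite{Mas} derived the porous medium equation when $\alpha=1$; see \cite{FNT,HNO,GBNN} for later work in that case. Holes that are too small to affect the limit were studied in \cite{LS,OP} in three dimensions and in \cite{NP,NO} in the plane. For dilute large holes in three dimensions, H\"ofer, Kowalczyk and Schwarzacher \cite{HKS} obtained Darcy's law when the Mach number tends to zero fast enough. At fixed Mach number, they observed that the flow should be nearly incompressible around each hole only if $\alpha<3/2$. They conjectured that Darcy's law holds with the Stokes permeability in that range \cite[Conjecture 1.1]{HKS}, and asked what the limit is for smaller holes. Lu \cite{Lu1,Lu2} recently settled the steady version of the conjecture for $\gamma\ge2$. These papers do not treat the evolutionary problem at fixed Mach number with dilute large holes, nor do they identify a limit beyond the threshold.

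We solve both problems in the plane, where the threshold is $\alpha=2$. On the time scale of filtration, as in \cite{Mas,HKS}, the system reads
\begin{equation}\label{NS}
\begin{cases}
\sigma^2\p_t\rho_\e+\dive(\rho_\e u_\e)=0&\text{in }(0,T)\times\Omega_\e,\\
\sigma^2\p_t(\rho_\e u_\e)+\dive(\rho_\e u_\e\otimes u_\e)+\nabla\rho_\e^\gamma=\dive\mathbb{S}(\nabla u_\e)+\rho_\e f&\text{in }(0,T)\times\Omega_\e,\\
u_\e=0&\text{on }(0,T)\times\p\Omega_\e .
\end{cases}
\end{equation}
Here $f\in L^\infty((0,T)\times\Omega;\RR^2)$ and
\[
\mathbb{S}(\nabla u)=\mu(\nabla u+\nabla u^{T}-\dive u\,I)+\eta\dive u\,I,\qquad \mu>0,\quad\eta\ge0,\qquad \nu:=\mu+\eta .
\]

All functions on $\Omega_\e$ are extended by zero. We write $L^pL^q$ for $L^p(0,T;L^q(\Omega))$, $\|\cdot\|_q$ for a spatial $L^q$ norm, and $\fint$ for an average. Also $x^\perp=(-x_2,x_1)$, $\nabla^\perp=(-\p_2,\p_1)$, $\curl v=\p_1v_2-\p_2v_1$, and $\nabla\Delta^{-1}$ is convolution with $x/(2\pi|x|^2)$.

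\begin{defn}\label{def}
Let $\rho_\e^0\ge0$ and $u_\e^0$ be initial data with energy $E_\e^0=\int(\frac12\rho^0_\e|u_\e^0|^2+\frac1{\gamma-1}(\rho_\e^0)^\gamma)\dd x$. We call $(\rho_\e,u_\e)$ a finite energy weak solution of \eqref{NS} if:
\begin{itemize}
\item $0\le\rho_\e\in L^\infty(0,T;L^\gamma(\Omega_\e))$ and $u_\e\in L^2(0,T;H^1_0(\Omega_\e))$;
\item with these initial data, the continuity equation holds against test functions in $C_c^\infty([0,T)\times\RR^2)$, and the momentum equation against test functions in $C_c^\infty([0,T)\times\Omega_\e)$;
\item for a.e.\ $t$,
\[
\sigma^2\int\Big(\frac{\rho_\e|u_\e|^2}2+\frac{\rho_\e^\gamma}{\gamma-1}\Big)(t)+\int_0^t\!\!\int\mathbb{S}(\nabla u_\e):\nabla u_\e\le\sigma^2E_\e^0+\int_0^t\!\!\int\rho_\e f\cdot u_\e .
\]
\end{itemize}
\end{defn}

Such solutions exist for each $\e$; see \cite{Lio,FNP}.

\subsection{Main results}

Throughout the paper we assume
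\begin{equation}\label{data}
\gamma>2,\qquad \sup_\e E_\e^0<\infty,\qquad \rho_\e^0\rightharpoonup\rho^0\ \text{ weakly in }L^\gamma(\Omega).
\end{equation}
The data may oscillate and may contain vacuum. We begin with holes of size at least $\e^2$.

\begin{theorem}\label{thm1}
Let $1<\alpha\le2$, and let $(\rho_\e,u_\e)$ be finite energy weak solutions of \eqref{NS} satisfying \eqref{data}. Every sequence $\e\to0$ has a subsequence along which
\begin{equation}\label{conv}
\rho_\e\to\rho\ \text{ in }L^q((0,T)\times\Omega)\ \text{ for }1\le q<\gamma,\qquad \sigma^{-2}u_\e\rightharpoonup v\ \text{ in }L^2((0,T)\times\Omega).
\end{equation}
Moreover $\rho^\gamma\in L^2(0,T;H^1(\Omega))$ and
\begin{equation}\label{Darcy}
\begin{cases}
\p_t\rho+\dive(\rho v)=0,\qquad \rho|_{t=0}=\rho^0,\\
v=K(\rho f-\nabla\rho^\gamma)\quad\text{a.e.\ on }\{\rho>0\},
\end{cases}
\end{equation}
with $K=1/(4\pi\mu)$. The first line holds against test functions in $C_c^\infty([0,T)\times\RR^2)$, so it includes the no-flux condition on $\p\Omega$.
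\end{theorem}

For smaller holes the permeability changes.

\begin{theorem}\label{thm2}
Let $\alpha>2$. Then all conclusions of Theorem \ref{thm1} hold with
\begin{equation}\label{K}
K=\frac1{4\pi}\Big(\frac1\mu+\frac{\alpha-2}{\alpha-1}\,\frac1{\mu+\eta}\Big).
\end{equation}
\end{theorem}

\begin{remark}
The Stokes permeability is therefore the correct one exactly when $\alpha\le2$. If $\eta=0$, the permeability tends to twice the Stokes value as $\alpha\to\infty$. The hypothesis $\gamma>2$ is the one used for tiny planar holes in \cite{NO}. We do not treat $\gamma\le2$. The proof relies on the logarithmic capacity of planar holes, and it does not settle the three dimensional conjecture.
\end{remark}

Formula \eqref{K} has the following explanation. Each hole carries a force of order $\e^2$, so the stress at distance $r$ from it is of order $\e^2/r$. The velocity builds up over the $J$ logarithmic scales between $a$ and $\e$.

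For $r\gg\e^2$ the stress is small compared with the pressure, and the flow is incompressible. For $r\ll\e^2$ an incompressible flow would require a negative pressure. We show that the pressure drops out of the force balance there, so that the flow behaves like a solution of the Lam\'e system. The fraction of scales of this second kind is
\begin{equation}\label{ystar}
y_*=\frac{(\alpha-2)_+}{\alpha-1}.
\end{equation}

The main difficulty is to exclude a cloud of strongly compressed gas that stays near a hole and carries part of the force. Since the velocity has no uniform time regularity, we cannot simply argue that the flow sweeps such a cloud away. Instead we follow each pressure level separately, using a weighted renormalization that cancels the transport velocity. This gives a Gr\"onwall inequality across the scales, with a constant below $1/2$. A bound on the time-integrated pressure then shows that the cloud carries no force in the limit.

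Several ingredients are known. Estimating the pressure after integration in time goes back to Temam \cite{Tem}, and was used in perforated domains in \cite{Mik,LY}. Test functions built from the density are due to Lions \cite{Lio}. The solenoidal logarithmic cut-off is that of Bravin \cite{Bra}, also used in \cite{NO}. Lemma \ref{lem-beta}(ii) is a variant of an inequality of Ahlfors and Beurling \cite{AB}.

Theorem \ref{thm1} is proved in Section \ref{sec2} and Theorem \ref{thm2} in Section \ref{sec3}. The letter $C$ denotes constants independent of $\e$, and $\e$ is always taken small enough.

\subsection{Correctors in a cell}

In a cell $Q=Q_i$ we move the origin to $x_i$ and write
\[
r=|x|,\qquad n=x/r,\qquad s=\log(r/a),\qquad r_\ell=ae^\ell .
\]
Given $v\in H^1(Q;\RR^2)$ and $P\in L^1(Q)$, define the following vectors by averaging over the circle of radius $r=r_s$:
\[
V(s)=\fint v,\qquad X(s)=r\fint(\dive v)\,n,\qquad Y(s)=r\fint(\curl v)\,n^\perp,\qquad \Pi(s)=r\fint Pn .
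\]
The field $(\dive v)n+(\curl v)n^\perp-\p_rv$ is a fixed rotation of the tangential derivative of $v$, so its circular mean is zero. Hence
\begin{equation}\label{VXY}
V'=X+Y .
\end{equation}
We also set
\[
\A(\varphi)=\int\big[(\nu\dive v-P)\dive\varphi+\mu\curl v\,\curl\varphi\big]\dd x .
\]

Let $H\in C^{1,1}(\RR)$ vanish for $s\le0$ and equal $1$ for $s\ge S$, where $S\le J-2$. Put $h=H'+\frac12H''$. For $\xi\in\RR^2$ and $0\le\lambda\le1$ define
\[
W^0\xi=\nabla^\perp\big(H(s)\,x^\perp\!\cdot\xi\big),\qquad W^1\xi=\nabla\big(H(s)\,x\cdot\xi\big),\qquad W^\lambda=(1-\lambda)W^0+\lambda W^1 .
\]
These fields vanish in $B_a$ and equal $\xi$ outside $B_{r_S}$. Direct computation gives
\[
\dive W^0\xi=\curl W^1\xi=0,\qquad \curl W^0\xi=\frac{2h}{r}\,n^\perp\!\cdot\xi,\qquad \dive W^1\xi=\frac{2h}{r}\,n\cdot\xi,
\]
and $\|\nabla W^\lambda\|_2^2\le C\int(H'^2+H''^2)\dd s$. Therefore
\begin{equation}\label{AW}
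\A(W^\lambda\xi)=4\pi\,\xi\cdot\int h\,\big[(1-\lambda)\mu Y+\lambda(\nu X-\Pi)\big]\dd s .
\end{equation}

For $S\ge4$, the \emph{ramp of length $S$} is the function $H$ whose derivative is continuous, equals $1/(S-1)$ on $[1,S-1]$, is affine on $[0,1]$ and on $[S-1,S]$, and vanishes elsewhere. For the ramp,
\[
|h|\le C/S,\qquad |W^\lambda|\le C,\qquad \|\nabla W^\lambda\|_2\le CS^{-1/2}.
\]
Fix a cut-off $\zeta_a\in C_c^\infty(B_{2a})$, equal to $1$ on $B_a$, with $|\nabla^j\zeta_a|\le Ca^{-j}$.

\begin{lemma}\label{lem-R}
Let $W=W^\lambda$ be built from the ramp of length $S$, and let $R=r_S$. Suppose that $\Psi\in H^1(Q)$ is divergence free and curl free in $B_R$. Put $\xi=\Psi(0)$, and write $\Psi-\xi=\nabla^\perp\psi$ in $B_R$ with $\psi(0)=0$. Then
\[
\cR\Psi:=\Psi-\nabla^\perp(\zeta_a\psi)-(I-W)\xi
\]
depends linearly on $\Psi$, vanishes in $B_a$, and equals $\Psi$ outside $B_R$. Moreover
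\[
\|\cR\Psi-\Psi\|_2\le C\|\Psi\|_{L^2(B_R)},\qquad \|\nabla\nabla^\perp(\zeta_a\psi)\|_2\le C\frac aR\|\nabla\Psi\|_{L^2(B_R)} .
\]
\end{lemma}

\begin{proof}
The field $\Psi$ is harmonic in $B_R$. Hence $|\xi|\le CR^{-1}\|\Psi\|_{L^2(B_R)}$, and
\[
k_0:=\sup_{B_{2a}}|\nabla\Psi|\le CR^{-1}\|\nabla\Psi\|_{L^2(B_{R/2})}\le CR^{-2}\|\Psi\|_{L^2(B_R)} .
\]
Since $\psi$ and $\nabla\psi$ vanish at $0$, we have $|\nabla^j(\zeta_a\psi)|\le Ck_0a^{2-j}$ for $j\le2$. Both estimates follow.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec2}

Everything in this section, except its last subsection, holds for all $\alpha>1$. We write
\[
v_\e=\sigma^{-2}u_\e,\qquad P=\sigma^{-2}\rho_\e^\gamma .
\]
The quantities $V,X,Y,\Pi,\A$ refer to the pair $(v_\e(t),P(t))$.

\subsection{Estimates of the velocity}

Allaire's inequality \cite[II, Lemma 3.4.1]{All} states that $\|w\|_2\le C\sigma\|\nabla w\|_2$ for $w\in H^1_0(\Omega_\e)$. Thus $|\int\rho_\e f\cdot v_\e|\le C\|\rho_\e\|_\gamma\,\sigma\|\nabla v_\e\|_2$. The energy inequality, Young's inequality and $\gamma>2$ now give
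\begin{equation}\label{energy}
\|\rho_\e\|_{L^\infty L^\gamma}+\sigma\|\nabla v_\e\|_{L^2L^2}+\|v_\e\|_{L^2L^2}\le C .
\end{equation}
Sobolev's embedding and $\gamma>2$ then give
\begin{equation}\label{conv-bounds}
\|\rho_\e v_\e\|_{L^2L^2}\le C\sigma^{-1},\qquad \|\rho_\e|v_\e|^2\|_{L^1L^2}\le C\sigma^{-2}.
\end{equation}

In each cell let
\[
G(t)=\|\nabla v_\e(t)\|_{L^2(Q)},\qquad N=J^{1/2}G .
\]
The velocity vanishes on a disc of radius comparable to $a$. By the Poincar\'e, Sobolev and trace inequalities on discs, for $0\le\ell,\ell'\le J-1$ and $q<\infty$,
\begin{equation}\label{cell}
\begin{gathered}
|V(0)|\le CG,\qquad |V(\ell)-V(\ell')|\le C|\ell-\ell'|^{1/2}G,\qquad \int_0^{J-1}(|X|^2+|Y|^2)\dd s\le CG^2,\\
\Big(\fint_{B_{r_\ell}}|v_\e-V(\ell)|^q\Big)^{1/q}\le C_qG,\qquad \Big(\fint_{B_{r_\ell}}|v_\e|^q\Big)^{1/q}\le C_qN .
\end{gathered}
\end{equation}

Fix $\tau\in C_c^\infty(0,T)$ with $0\le\tau\le1$; constants may depend on $\tau$. For a quantity $g_i(t)$ attached to the cells, define
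\[
\E g=\e^2\sum_i\int_0^T\tau(t)g_i(t)\dd t .
\]
This is integration against a measure of bounded mass. By \eqref{energy},
\begin{equation}\label{EG}
\E G^2\le C/J,\qquad \E N^2\le C,\qquad \E\int_QP\le C/J ,
\end{equation}
and these three bounds also hold with $\tau$ replaced by $1$.

For $x\in Q_i$ and $0<y<1-1/J$, let $\cX_\e(t,x,y)=JX_i(t,yJ)$ and $\cY_\e(t,x,y)=JY_i(t,yJ)$. Set both to zero elsewhere. By \eqref{cell} and \eqref{EG}, they are bounded in $L^2((0,T)\times\Omega\times(0,1))$. We pass to a subsequence such that
\[
\rho_\e\overset{*}{\rightharpoonup}\rho,\qquad v_\e\rightharpoonup v,\qquad \cX_\e\rightharpoonup\cX,\qquad \cY_\e\rightharpoonup\cY .
\]
The mean of $v_\e$ over a cell equals $V(J-1)-V(0)+O(G)$. So \eqref{VXY} gives
\begin{equation}\label{vXY}
v=\int_0^1(\cX+\cY)\dd y .
\end{equation}

Since $\rho_\e\in L^\infty L^2$ and $v_\e\in L^2H^1$, the commutator lemma of DiPerna and Lions \cite{DL} applies to $\p_t\rho_\e+\dive(\rho_\e v_\e)=0$. Let $m(x,\varrho)$ be $C^1$, with $\p_\varrho m$ bounded and $|m|+|\nabla_xm|\le C(1+\varrho)$. Then $m=m(x,\rho_\e)$ satisfies
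\begin{equation}\label{renorm}
\p_tm+\dive(mv_\e)=(m-\rho_\e\p_\varrho m)\dive v_\e+v_\e\cdot\nabla_xm .
\end{equation}
In a few places $m$ is only Lipschitz. There we use only a pointwise bound for the right-hand side, and this bound survives approximation of $m$ by smooth functions.

\subsection{Estimates of the pressure}

Call $\varphi$ \emph{admissible} if its spatial support lies in a compact subset of $\Omega_\e$, $\varphi\in L^\infty H^1$, $\p_t\varphi\in L^2L^2$, and $\dive\varphi$ is bounded. By mollification, $\tau\varphi$ may be used in the momentum equation. Recall that
\[
\int\mathbb{S}(\nabla v_\e):\nabla\varphi=\int\big(\nu\dive v_\e\dive\varphi+\mu\curl v_\e\curl\varphi\big).
\]
The inertial terms carry a factor $\sigma^4$ when written in terms of $v_\e$. Hence \eqref{conv-bounds} yields
\begin{equation}\label{test}
\Big|\sigma^2\int\tau\A(\varphi)\dd t-\iint\tau\rho_\e f\cdot\varphi\Big|\le C\sigma^3\|\p_t(\tau\varphi)\|_{L^2L^2}+C\sigma^2\|\nabla\varphi\|_{L^\infty L^2}.
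\end{equation}

Suppose in particular that $\varphi=\sum_i\varphi_i$, where $\varphi_i$ is supported in the disc of radius $\e/2$ about $x_i$ and
\begin{equation}\label{hyp}
\|\nabla\varphi_i(t)\|_2\le C,\qquad \|\varphi_i(t)\|_2\le d\le C\e J^{1/2},\qquad \|\p_t\varphi_i(t)\|_2\le C\e^{-1}J^{1/2}N_i(t).
\end{equation}
Then $\|\nabla\varphi\|_{L^\infty L^2}\le C/\e$, $\|\varphi\|_{L^\infty L^2}\le Cd/\e$ and $\|\p_t\varphi\|_{L^2L^2}\le C\e^{-2}J^{1/2}$. Dividing \eqref{test} by $J$, we get
\begin{equation}\label{test-cell}
|\E\A(\varphi_i)|\le C\Big(\e J+\frac{d}{\e J}\Big).
\end{equation}

Our test functions come from the Newtonian potential. Let $\zeta_\e\in C_c^\infty(B_{\e/2})$ equal $1$ on $B_{\e/4}$, with $|\nabla\zeta_\e|\le C/\e$. Let $F$ be supported in $B_R$, where $a\le R\le\e/8$, and let $\Psi=\nabla\Delta^{-1}F$. Then
\begin{equation}\label{pot}
\|\nabla\Psi\|_2=\|F\|_2,\qquad \|\Psi\|_{L^2(Q)}\le CRJ^{1/2}\|F\|_2,\qquad |\Psi|\le C\frac R\e\|F\|_2\ \text{ for }r\ge\frac\e4 .
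\end{equation}
In particular, $\dive(\zeta_\e\Psi)-F$ and $\curl(\zeta_\e\Psi)$ are bounded by $CR\e^{-2}\|F\|_2$. If $F$ depends on the cell and on time, is bounded, and satisfies $\|F(t)\|_2\le C$, then \eqref{EG} gives
\begin{equation}\label{outer}
\E\A(\zeta_\e\Psi)=\E\int F(\nu\dive v_\e-P)+O\Big(\frac{R}{\e^2J}\Big).
\end{equation}

The next lemma bounds the time-integrated pressure against radial weights in $L^2$.

\begin{lemma}\label{lem-P}
Let $w\ge0$ be a bounded radial function, independent of $t$ and supported in $\{a\le r\le R\}$, where $R\le\e/8$. Then
\[
\E\int wP\le C\|w\|_2\Big(J^{-1/2}+\frac R{\e^2J}\Big).
\]
In particular,
\begin{align}
\E\int_{\{r_\ell<r<r_{\ell'}\}}\frac Pr&\le C\Big(\frac{\ell'-\ell}J\Big)^{1/2}&&\text{if }a\le r_\ell<r_{\ell'}\le\e^2,\label{P1}\\
\E\int_{\{a<r<R\}}P&\le CR&&\text{if }R\le\e^2,\label{P2}\\
\sum_i\int\tau\int_{\{a<|x-x_i|<R\}}\rho_\e^\gamma&\le C\big(RJ^{1/2}+R^2\e^{-2}\big)&&\text{if }R\le\e/8.\label{P3}
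\end{align}
\end{lemma}

\begin{proof}
Normalize $\|w\|_2=1$. Since $w$ is radial, $\Psi=\nabla\Delta^{-1}w$ vanishes in $B_a$. So $\varphi_i=\zeta_\e\Psi$ is admissible, and it satisfies \eqref{hyp} with $d=C\e J^{1/2}$. Now combine \eqref{test-cell}, \eqref{outer} and $\E G\le CJ^{-1/2}$. For the three consequences, take $w$ equal to $1/r$ or to $1$ on the annulus in question.
\end{proof}

\subsection{Strong convergence of the density}

Let $R_0=r_{J/2}=\e^{(1+\alpha)/2}$, and let $D_\e$ be the union of the discs $x_i+B_{R_0}$. Choose a smooth function $0\le\chi_\e\le1$ that vanishes on $D_\e$, equals $1$ outside the doubled discs, and satisfies $|\nabla\chi_\e|\le C/R_0$. Then $\chi_\e\to1$ in every $L^q$, $q<\infty$. By \eqref{cell} and \eqref{EG}, $\|v_\e\cdot\nabla\chi_\e\|_{L^2L^2}\le C/\e$.

\begin{lemma}\label{lem-macro}
Let $F_\e$ be uniformly bounded, supported in a fixed compact set $\mathcal K\subset\Omega$, and zero on $D_\e$. Assume that $\p_tF_\e=\dive F'_\e+F''_\e$, where $F'_\e,F''_\e$ are supported in $\Omega$ and are $O(1/\e)$ in $L^2L^2$. Then
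\[
\limsup_{\e\to0}\Big|\iint\tau\rho_\e^\gamma F_\e\Big|\le C\limsup_{\e\to0}\|\nabla\Delta^{-1}F_\e\|_{L^\infty L^\infty},
\]
where $C$ depends on $\mathcal K$ but not on the assumed bounds for $F_\e,F'_\e,F''_\e$.
\end{lemma}

\begin{proof}
Let $\Psi=\nabla\Delta^{-1}F_\e$. Take $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $\mathcal K$, and put
\[
\tilde\zeta=\zeta+\sum_i\zeta_\e(\cdot-x_i)\,(\zeta(x_i)-\zeta).
\]
This function is uniformly Lipschitz, equals $1$ on $\mathcal K$, and is constant on each disc of $D_\e$. Define $\varphi=\cR(\tilde\zeta\Psi)$ cell by cell, using $W^0$ and the ramp of length $J/2$. By Lemma \ref{lem-R},
\begin{gather*}
\dive\varphi=F_\e+\nabla\tilde\zeta\cdot\Psi,\qquad \|\varphi\|_2\le C\|\Psi\|_\infty,\\
\|\nabla\varphi\|_2\le O(1)+C\sigma^{-1}\|\Psi\|_\infty,\qquad \|\p_t\varphi\|_{L^2L^2}=O(1/\e).
\end{gather*}
Thus the right-hand side of \eqref{test} tends to zero. By \eqref{energy}, the viscous term, the force term and $\iint\tau\rho_\e^\gamma\nabla\tilde\zeta\cdot\Psi$ are all bounded by $C\|\Psi\|_{L^\infty L^\infty}+o(1)$.
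\end{proof}

For the rest of this section we use the function
\begin{equation}\label{b}
b(\varrho)=\frac{\varrho^\gamma}{1+\varrho^\gamma}.
\end{equation}
It satisfies $\varrho b'=\gamma b(1-b)$ and
\begin{equation}\label{mono}
(\varrho_1^\gamma-\varrho_2^\gamma)\big(b(\varrho_1)-b(\varrho_2)\big)\ge|b(\varrho_1)-b(\varrho_2)|^2 .
\end{equation}
We write $b_\e=b(\rho_\e)$.

\begin{proposition}\label{prop-rho}
We have $\rho_\e\to\rho$ in $L^q((0,T)\times\Omega)$ for $1\le q<\gamma$. Moreover,
\[
\rho_\e^\gamma\,\one_{\Omega\setminus\bigcup_i(x_i+B_a)}\to\rho^\gamma\quad\text{in }L^1_{\rm loc}((0,T)\times\Omega).
\]
\end{proposition}

\begin{proof}
Let $\zeta_0\in C_c^\infty(\Omega)$ with $0\le\zeta_0\le1$, and put $\chi=\zeta_0\chi_\e$. Let $j_\delta\ge0$ be an even mollifier of small radius $\delta$. Set
\[
F_\e(t,x)=\chi(x)\int j_\delta(x-x')\chi(x')\big(b_\e(t,x)-b_\e(t,x')\big)\dd x' .
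\]
For fixed $\delta$, the hypotheses of Lemma \ref{lem-macro} follow from \eqref{renorm} applied to $\chi b_\e$.

With $g=\zeta_0^2b_\e$, we have $F_\e=g-j_\delta*g$ up to an error of size $C\delta+o(1)$ in $L^\infty L^3$. Since $\nabla\Delta^{-1}g$ is uniformly H\"older continuous in $x$ with exponent $1/2$, this gives $\|\nabla\Delta^{-1}F_\e\|_\infty\le C\delta^{1/2}+o(1)$. Now symmetrize $\int\rho_\e^\gamma F_\e$ in $x,x'$ and use \eqref{mono}. We obtain
\[
\limsup_{\e\to0}\int\tau\iint j_\delta(x-x')\zeta_0(x)\zeta_0(x')\,|b_\e(x)-b_\e(x')|^2\le C\delta^{1/2}.
\]

For every $\delta'>0$ there is $C_{\delta'}$ such that
\[
|\varrho_1-\varrho_2|\le\delta'(1+\varrho_1^2+\varrho_2^2)+C_{\delta'}|b(\varrho_1)-b(\varrho_2)|^2 .
\]
Hence $\rho_\e-j_\delta*\rho_\e$ tends to zero in $L^1_{\rm loc}$ when first $\e\to0$ and then $\delta\to0$. For fixed $\delta$, the family $j_\delta*\rho_\e$ is compact in $C([0,T]\times\overline\Omega)$, because $\rho_\e v_\e$ is bounded in $L^2L^1$. Together with \eqref{energy}, this proves the first claim.

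Next let $0\le\Gamma_k\le1$ be smooth, equal to $0$ on $[0,k]$ and to $1$ on $[2k,\infty)$. Apply Lemma \ref{lem-macro} to $F_\e=\chi\Gamma_k(\rho_\e)$. Since $\|\nabla\Delta^{-1}F_\e\|_\infty\le C\|F_\e\|_3\le Ck^{-\gamma/3}$, we get
\[
\limsup_{\e\to0}\iint_{\{\rho_\e>2k\}}\tau\chi\rho_\e^\gamma\le Ck^{-\gamma/3}.
\]
By Vitali's theorem, $\tau\chi\rho_\e^\gamma\to\tau\zeta_0\rho^\gamma$ in $L^1$. The remaining annuli $\{a<r<2R_0\}$ contribute $o(1)$, by \eqref{P3}.
\end{proof}

In particular $\rho_\e v_\e\rightharpoonup\rho v$ in $L^1$, and the first line of \eqref{Darcy} follows.

\subsection{Incompressibility on the outer scales}

We use the Bogovski\u\i\ operator $\mathcal B$ of an annulus $U$; see \cite[Lemma 3.17]{NS}. It maps functions $g\in L^2(U)$ of mean zero linearly to $H^1_0(U)$, with
\[
\dive\mathcal Bg=g,\qquad \|\nabla\mathcal Bg\|_2\le C\|g\|_2 .
\]
It also satisfies $\|\mathcal B\dive g'\|_2\le C\|g'\|_2$ for vector fields $g'$ compactly supported in $U$. These constants are invariant under dilations of $U$.

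\begin{proposition}\label{prop-outer}
We have $\cX=0$ a.e.\ on $\{\rho>0\}\times(y_*,1)$.
\end{proposition}

\begin{proof}
Fix $y\in(y_*,1)$. There is $c\in(0,1)$ such that $r_\ell\ge\e^{2-c}$ for all $\ell\in[yJ,J-3]$. For such $\ell$, let $U_\ell=\{|s-\ell|<1\}$.

\emph{Step 1. The density is almost constant on these annuli.} Let $\chi=\chi(s-\ell)\ge0$ be a cut-off equal to $1$ on $U_\ell$ and supported in $U=\{|s-\ell|<2\}$. Put
\[
\bar b_\ell(t)=\frac{\int\chi b_\e}{\int\chi},\qquad F=\frac{\chi(b_\e-\bar b_\ell)}{r_\ell}.
\]
By \eqref{renorm} and \eqref{cell},
\[
\p_tF=-\dive(\chi b_\e v_\e/r_\ell)+g,\qquad \textstyle\int g=0,\qquad \|\chi b_\e v_\e/r_\ell\|_2+r_\ell\|g\|_2\le CN .
\]
So $\varphi_i=\mathcal BF$ satisfies \eqref{hyp} with $d=Cr_\ell$, and \eqref{test-cell} gives $\E\int FP\le C$. Multiplying by $\sigma^2/r_\ell$ and using \eqref{mono}, we find
\[
\E\fint_{U_\ell}|b_\e-\bar b_\ell|^2\le C\sigma^2/r_\ell\le C\e^cJ .
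\]

If $|\ell-\ell'|\le1$, the annuli $U_\ell$ and $U_{\ell'}$ share a fixed fraction of their area. Hence $\E|\bar b_\ell-\bar b_{\ell'}|^2\le C\e^cJ$. Put $\bar b=\bar b_{J-3}$. A chain of at most $J$ such annuli gives
\begin{equation}\label{flat}
\E\fint_{U_\ell}|b_\e-\bar b|^2\le C\e^cJ^3\qquad\text{for }yJ\le\ell\le J-3 .
\end{equation}
The number $\bar b$ is an average of $b_\e$ over a fixed fraction of the cell. By Proposition \ref{prop-rho}, the function equal to $\bar b$ on each cell converges to $b(\rho)$ in $L^2L^2$.

\emph{Step 2. Conservation of mass.} Let $\Theta\in C_c^\infty((0,T)\times\Omega;\RR^2)$ and $\Theta_i(t)=\Theta(t,x_i)$. Let $\hat\chi\in C_c^\infty(-1,1)$ have integral $1$, and put $\psi=\hat\chi(s-\ell)\,\Theta_i\cdot n/r$. Testing \eqref{renorm} for $b_\e$ with $\psi$ gives
\[
\gamma\int b_\e(1-b_\e)\psi\dive v_\e=\int(b_\e-\bar b)\dive(\psi v_\e)+\int b_\e\p_t\psi-\frac{\mathrm d}{\mathrm dt}\int b_\e\psi .
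\]
Here we used $\int\dive(\psi v_\e)=0$. We have
\[
\|\dive(\psi v_\e)\|_2+\|\psi\dive v_\e\|_2\le CN/r_\ell,\qquad \|\psi\|_1+\|\p_t\psi\|_1\le C\e .
\]
By \eqref{flat}, we may replace $b_\e$ by $\bar b$ on the left, and we conclude that
\[
\Big|\E\Big[\bar b(1-\bar b)\,\Theta_i\cdot\int\hat\chi(s-\ell)X(s)\dd s\Big]\Big|\le C\e^{c/2}J^{3/2}.
\]

Multiply the expression inside the absolute value by $q(\ell/J)$, where $q\in C_c^\infty(y,1)$, and integrate in $\ell$. Note that $\int q(\ell/J)\hat\chi(s-\ell)\dd\ell=q(s/J)+O(1/J)$ and $\E\int|X|\dd s\le C$. In the limit we obtain
\[
\iiint\tau\,b(\rho)\big(1-b(\rho)\big)\,q\,\Theta\cdot\cX=0 .
\]
Since $\tau,\Theta,q,y$ are arbitrary, the proposition follows.
\end{proof}

\subsection{Passing to the limit}

Let $\cF=\rho f-\nabla\rho^\gamma$, for the moment as a distribution.

\begin{proposition}\label{prop-limit}
Let $\Theta\in C_c^\infty((0,T)\times\Omega;\RR^2)$, and let $\tau=1$ on its support in time. Let $q\in C_c^\infty(0,1)$ with $\int q=1$, and build $W^\lambda$ from $H(s)=\int_0^{s/J}q$. Then for $0\le\lambda\le1$,
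\begin{equation}\label{limit}
J\,\E\A(W^\lambda\Theta_i)\to\langle\cF,\Theta\rangle .
\end{equation}
Consequently $\cF\in L^2L^2$, and $4\pi\mu\,\cY=\cF$ for a.e.\ $y\in(0,1)$.
\end{proposition}

\begin{proof}
In each cell, set
\[
\varphi^1=\Theta-\zeta_a(\Theta-\Theta_i),\qquad \varphi=\varphi^1-(I-W^\lambda)\Theta_i .
\]
Then $\varphi$ is admissible, $\varphi$ and $\p_t\varphi$ are uniformly bounded, $\varphi\to\Theta$ in measure, and $\|\nabla\varphi\|_2\le C/\sigma$. So the right-hand side of \eqref{test} tends to zero, and the force term tends to $\iint\rho f\cdot\Theta$.

The gradient of $\varphi^1$ is uniformly bounded. It vanishes in the discs $x_i+B_a$ and equals $\nabla\Theta$ outside the discs $x_i+B_{2a}$. By \eqref{energy} and Proposition \ref{prop-rho},
\[
\sigma^2\int\A(\varphi^1)\dd t\to-\iint\rho^\gamma\dive\Theta .
\]
The rest of $\sigma^2\int\A(\varphi)\dd t$ equals $J\,\E\A(W^\lambda\Theta_i)$. This proves \eqref{limit}.

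For the present choice of $H$,
\begin{equation}\label{Jh}
Jh(s)=q(s/J)+\frac1{2J}\,q'(s/J).
\end{equation}
Taking $\lambda=0$ in \eqref{AW} and \eqref{limit}, we get $4\pi\mu\iiint q\,\Theta\cdot\cY=\langle\cF,\Theta\rangle$. This holds for every $q$ of integral one, which gives the last claim.
\end{proof}

It follows that $\nabla\rho^\gamma\in L^2L^2$. Since $\rho^\gamma\in L^\infty L^1$, we obtain $\rho^\gamma\in L^2(0,T;H^1(\Omega))$. Inserting Propositions \ref{prop-outer} and \ref{prop-limit} into \eqref{vXY} gives
\begin{equation}\label{almost}
v=\frac{\cF}{4\pi\mu}+\int_0^{y_*}\cX\dd y\qquad\text{a.e.\ on }\{\rho>0\}.
\end{equation}

\subsection{End of the proof}

If $\alpha\le2$, then $y_*=0$, and \eqref{almost} is the second line of \eqref{Darcy}. The other assertions of Theorem \ref{thm1} were proved above. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec3}

Now let $\alpha>2$, so that $r_{y_*J}=\e^2$. By \eqref{almost}, it remains to identify $\cX$ on $(0,y_*)$. Define
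\[
\Lambda(S)=\E\Big|\int_0^S\Pi\dd s\Big|=\frac1{2\pi}\,\E\Big|\int_{\{a<r<r_S\}}P\,\frac nr\dd x\Big| .
\]
By \eqref{P1},
\begin{equation}\label{apriori}
\Lambda(S)\le C_0(S/J)^{1/2}\qquad\text{for }0\le S\le y_*J .
\end{equation}
The following proposition says that the pressure exerts no net force on the inner scales.

\begin{proposition}\label{prop-inner}
For every $y_1<y_*$, we have $\sup_{0\le S\le y_1J}\Lambda(S)\to0$ as $\e\to0$.
\end{proposition}

Fix $0<y_0<y_1<y_*$ and put $L=J^{1/4}$. Below, $\ell$ ranges over $[y_0J,y_1J]$. Constants and remainders may depend on $y_0$ and $y_1$, but they are uniform in $\ell$. The constant $C_0$ in \eqref{apriori} does not depend on $y_0$. We shall often use that $Je^{-cL}\to0$ and $\e^ce^{CL}\to0$ for all $c,C>0$.

\subsection{A renormalizing function}

For $z\in[-\infty,\infty)$ set
\[
\beta(z)=\min\{z_+/2,\,1\}^2,\qquad B(z)=\int_0^{z_+}\beta(z')\,e^{(z-z')/\gamma}\dd z' .
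\]
Then $B\in C^1$, and
\begin{equation}\label{Bprop}
\gamma B'-B=\gamma\beta,\qquad \beta^2\le CB,\qquad B(z)\le\gamma e^{z/\gamma}.
\end{equation}
The numerical constants in the next lemma are essential.

\begin{lemma}\label{lem-beta}
\begin{itemize}
\item[(i)] $\beta(z)e^z\ge7B(z)$ for all $z$.
\item[(ii)] For measurable functions $z(x)$ and $0\le w(x)\le w_0$, with $w$ compactly supported,
\[
\Big|\int w\,\beta(z)\,\frac nr\dd x\Big|\le\Big(2\pi w_0\int w\,B(z)\dd x\Big)^{1/2}.
\]
\item[(iii)] $c_\beta:=\int_\RR\beta(z)e^{-z}\dd z=\frac12(1-3e^{-2})$, and $\theta:=1/(7c_\beta)<1/2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $B$ decreases as $\gamma$ increases, so it suffices to take $\gamma=2$. For $0<z\le2$,
\[
B=z\,\beta\,I(z),\qquad I(z)=\int_0^1t^2e^{z(1-t)/2}\dd t .
\]
The function $\log I$ is convex, with $I(0)=1/3$ and $3I(2)=6e-15<e^{0.27}$. Hence $3I(z)\le e^{0.135z}$, and
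\[
\frac{\beta e^z}B\ge\frac{3e^{0.865z}}z\ge3\cdot0.865\,e>7 .
\]
For $z\ge2$, put $t=e^{(z-2)/2}$. Then $B=(4e-8)t-2$ and $e^z=e^2t^2$. So $e^z/B\ge8e^2/(4e-8)^2>7$.

(ii) We have $B(z)\ge z^3/12$ on $[0,2]$, and $B\ge2/3$ for $z\ge2$. Let $\kappa>0$ and $t\ge0$. Maximizing in $z$ gives
\[
\beta(z)\,t\le\kappa B(z)+\Phi(t),\qquad\text{where }\Phi(0)=0,\quad\Phi'(t)=\min\{t^2/\kappa^2,1\}.
\]
For a unit vector $\iota$, the set $\{\iota\cdot n/r>t\}$ is a disc of area $\pi/(4t^2)$. Therefore
\[
\int\Phi\big((\iota\cdot n/r)_+\big)\dd x=\int_0^\infty\Phi'(t)\frac{\pi}{4t^2}\dd t=\frac\pi{2\kappa}.
\]
Thus $\int w\beta\,\iota\cdot n/r\le\kappa\int wB+\pi w_0/(2\kappa)$. Now optimize in $\kappa$ and $\iota$.

(iii) Direct integration gives the value of $c_\beta$, and $7c_\beta>2.07$.
\end{proof}

\subsection{A local identity for the pressure}

\begin{lemma}\label{lem-local}
Let $0<c<1/2$ and $\e^{-c}a\le R_-\le R_+\le\e^{2+c}$. In each cell, let $F(t,x)$ be bounded and supported in $\{R_-\le r\le R_+\}$, with
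\begin{equation}\label{Fhyp}
\|F(t)\|_2\le C,\qquad \p_tF=-\dive(Fv_\e)+g,\qquad \|Fv_\e\|_2+R_+\|g\|_2\le\e^{-1}N .
\end{equation}
Put $\xi=-\frac1{2\pi}\int F\,\frac nr\dd x$, and build $W^\lambda$ from the ramp of length $S=\log(R_-/a)$. Then
\[
\E\int FP=\nu\,\E\int F\dive v_\e+\E\A(W^\lambda\xi)+O(\e^c).
\]
\end{lemma}

\begin{proof}
The field $\Psi=\nabla\Delta^{-1}F$ is divergence free and curl free in $B_{R_-}$, and $\Psi(0)=\xi$. Take $\varphi_i=\cR(\zeta_\e\Psi)$.

By the Cauchy--Schwarz inequality, $|\xi|\le CJ^{1/2}$. Since $S\ge J/C$, this gives $\|\nabla W^\lambda\xi\|_2\le C$. By \eqref{pot} and the $L^2$ boundedness of $\nabla\Delta^{-1}\dive$,
\[
\|\p_t\Psi\|_{L^2(Q)}\le\|Fv_\e\|_2+CR_+J^{1/2}\|g\|_2 .
\]
Lemma \ref{lem-R} applies to $\zeta_\e\Psi$, and its first estimate also applies to $\zeta_\e\p_t\Psi$. So \eqref{hyp} holds with $d=CR_+J^{1/2}$, and \eqref{test-cell} gives $\E\A(\varphi_i)=O(\e J)$.

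On the other hand,
\[
\A(\varphi_i)=\A(\zeta_\e\Psi)+\A(W^\lambda\xi)-\A\big(\nabla^\perp(\zeta_a\psi)\big).
\]
The last field is divergence free, so the last term is $O(Ga/R_-)$ by Lemma \ref{lem-R}. We conclude with \eqref{outer}.
\end{proof}

As a first application, we show that very high pressures are negligible.

\begin{lemma}\label{lem-tail}
We have $\displaystyle\E\int_{\{y_0J<s<y_1J\}}\frac Pr\,\one_{\{Pr>e^{L-1}\}}\dd x\to0$.
\end{lemma}

\begin{proof}
Let $\tilde\chi\in C_c^\infty(-1,2)$ be nonnegative and equal to $1$ on $[0,1]$. Put
\[
F=r_\ell^{-1}\,\tilde\chi(s-\ell)\,\beta\big(\log(Pr_\ell)-L/2\big).
\]
By \eqref{renorm} and \eqref{cell}, the conditions \eqref{Fhyp} hold, even with $CN$ in place of $\e^{-1}N$.

On the support of $F$ we have $Pr_\ell\ge e^{L/2}$. Hence \eqref{P2} gives $\E\|F\|_2^2\le Ce^{-L/2}$. Also $|\xi|\le C\|F\|_2$, and $|\A(W^0\xi)|\le C|\xi|G$ because $W^0\xi$ is divergence free. Lemma \ref{lem-local} with $\lambda=0$ now yields
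\[
\E\int FP\le C\,\E\big(\|F\|_2G\big)+C\e^c\le Ce^{-L/4}.
\]
Finally, $F\ge1/r$ on the set where $\ell<s<\ell+1$ and $Pr>e^{L-1}$. Summing over at most $J$ such annuli proves the lemma.
\end{proof}

\subsection{The gas at one pressure level}

We now follow the gas with $P$ of order $1/r_\ell$ or more, near the radius $r_\ell$. Put
\[
\lambda_*=\frac{\mu}{\mu+\nu}\le\frac12,\qquad \vartheta=\frac{2\lambda_*}{\ell},\qquad \omega=e^{\vartheta(s-\ell)},\qquad z=\log(Pr_\ell)+\gamma\vartheta(s-\ell).
\]
The exponent $\vartheta$ is chosen to make the velocity cancel in \eqref{cancel} below.

Let $0\le\chi_0\le1$ be smooth, equal to $1$ on $[1-L,L-1]$ and supported in $[-L,L]$, with $|\chi_0'|\le2$. Fix an integer $k\ge4\alpha$ and let $\chi=\chi_0(s-\ell)^k$. Then $|\nabla\chi|\le C\chi^{1-1/k}/r$, and $\chi$ is supported between the radii $R_\pm=r_\ell e^{\pm L}$. On this support,
\begin{equation}\label{delta}
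|\log\omega|+|z-\log(Pr_\ell)|\le\delta:=CL/J\to0 .
\end{equation}
Define
\[
\phi_\ell=\frac{\chi\,\beta(z)}\omega,\qquad M_\ell(t)=\int\frac{\chi\,B(z)}\omega\dd x .
\]
By Lemma \ref{lem-beta}(ii),
\begin{equation}\label{AB}
\Big|\int\phi_\ell\,\frac nr\dd x\Big|\le(1+o(1))\sqrt{2\pi M_\ell}.
\end{equation}

\begin{lemma}\label{lem-level}
We have
\[
\frac{\E\sqrt{M_\ell}}{r_\ell}\le\frac{\sqrt{2\pi}}7\,\frac{\Lambda(\ell)}\ell+o(1/J).
\]
\end{lemma}

\begin{proof}
Write $M=M_\ell$ and set
\[
M_0=r_\ell^2e^{-L/2},\qquad Z=(M+M_0)^{1/2},\qquad F=\phi_\ell/Z .
\]
By \eqref{Bprop}, $\|F\|_2\le C$. By \eqref{AB}, the vector $\xi$ of Lemma \ref{lem-local} satisfies
\begin{equation}\label{xi}
2\pi|\xi|\le\sqrt{2\pi}+o(1).
\end{equation}
Since $r_\ell\le\sigma^2$, on the support of $\chi$ we also have
\begin{equation}\label{Bbound}
B(z)\le C(Pr_\ell)^{1/\gamma}\le C\rho_\e .
\end{equation}
In particular $M\le CR_+$, by \eqref{energy}.

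\emph{Step 1. The continuity equation.} Apply \eqref{renorm} to $m=\chi B(z)/\omega$. By \eqref{Bprop},
\[
\rho_\e\p_\varrho m-m=\gamma\phi_\ell,\qquad \nabla_xm=\frac B\omega\nabla\chi+\gamma\vartheta\,\phi_\ell\,\frac nr .
\]
Integrating in $x$, we obtain
\begin{equation}\label{Mdot}
2Z'=\frac{M'}Z=-\gamma\int F\Big(\dive v_\e-\vartheta\,v_\e\cdot\frac nr\Big)+\frac\cE Z,\qquad \cE=\int\frac B\omega\,v_\e\cdot\nabla\chi .
\end{equation}
Since $Z\le CR_+^{1/2}\le C\e$, an integration by parts in $t$ gives $\E Z'=O(\e)$.

The gradient of $\chi$ lives on two annuli $U_\pm$ of radii comparable to $R_\pm$. Split $\cE=\cE_++\cE_-$ accordingly. Let $P_\pm=r_\ell\fint_{U_\pm}P$. By \eqref{P2}, $\E P_\pm\le Ce^{\mp L}$.

On the outer annulus we use $|\nabla\chi|\le C\chi^{1/2}/R_+$, the Cauchy--Schwarz inequality, \eqref{cell} and \eqref{Bbound}:
\[
\frac{|\cE_+|}Z\le C\Big(\fint_{U_+}B|v_\e|^2\Big)^{1/2}\le CP_+^{1/(2\gamma)}N .
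\]
On the inner annulus we use $Z\ge M_0^{1/2}$:
\[
\frac{|\cE_-|}Z\le\frac{CR_-}{M_0^{1/2}}\fint_{U_-}B|v_\e|\le Ce^{-3L/4}P_-^{1/\gamma}N .
\]
As $\gamma>2$, H\"older's inequality and \eqref{EG} give $\E(|\cE|/Z)\le Ce^{-L/(2\gamma)}=o(1/J)$.

Next, summing \eqref{cell} over the annuli of unit width in $s$ gives
\[
\big\|(v_\e-V(\ell))/r\big\|_{L^2(R_-<r<R_+)}\le CLG .
\]
Hence $\int Fv_\e\cdot n/r=-2\pi\,\xi\cdot V(\ell)+O(LG)$. Since $\vartheta L\,\E G\le CLJ^{-3/2}=o(1/J)$, we deduce from \eqref{Mdot} that
\begin{equation}\label{cont}
\E\int F\dive v_\e=-\frac{4\pi\lambda_*}\ell\,\E\big[\xi\cdot V(\ell)\big]+o(1/J).
\end{equation}

\emph{Step 2. Verification of \eqref{Fhyp}.} By \eqref{renorm}, $\p_t\phi_\ell=-\dive(\phi_\ell v_\e)+g_1$. Here $g_1$ is supported in $\{R_-\le r\le R_+\}$, and $|g_1|\le C(|\nabla v_\e|+|v_\e|/R_-)$. Thus the equation in \eqref{Fhyp} holds with
\[
g=\frac{g_1}Z-\frac{M'}{2Z^2}F .
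\]
By \eqref{cell} and $Z\ge M_0^{1/2}$,
\[
\|Fv_\e\|_2+R_+\|g_1\|_2/Z\le Ce^{CL}N .
\]
By H\"older's inequality, \eqref{Bbound}, \eqref{energy} and \eqref{cell},
\[
|\cE|\le\frac C{R_-}M^{1-1/k}\Big(\int_{B_{R_+}}\rho_\e|v_\e|^k\Big)^{1/k}\le\frac C{R_-}M^{1-1/k}N .
\]
So \eqref{Mdot} gives $R_+|M'|/Z^2\le Ce^{CL}M_0^{-1/k}N$. Since $M_0\ge a^2$ and $k\ge4\alpha$, we have $M_0^{-1/k}\le\e^{-1/2}$. This proves \eqref{Fhyp}.

\emph{Step 3. The momentum equation.} We apply Lemma \ref{lem-local} with $\lambda=\lambda_*$, so that the ramp has length $\ell-L$. Since $(1-\lambda_*)\mu=\lambda_*\nu$, formulas \eqref{AW} and \eqref{VXY} give
\[
\A(W^{\lambda_*}\xi)=4\pi\lambda_*\,\xi\cdot\int h\,(\nu V'-\Pi)\dd s .
\]
We have $h=1/\ell+O(L/J^2)$ on $[1,\ell-L-1]$, and $|h|\le C/J$ everywhere. By \eqref{cell}, \eqref{EG} and \eqref{P1},
\[
\E\Big|\int hV'\dd s-\frac{V(\ell)}\ell\Big|+\E\Big|\int h\Pi\dd s-\frac1\ell\int_0^\ell\Pi\dd s\Big|\le\frac CJ\Big(\frac LJ\Big)^{1/2}.
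\]
Recall that $\xi$ is bounded. Lemma \ref{lem-local} therefore gives
\[
\E\int FP=\nu\,\E\int F\dive v_\e+\frac{4\pi\lambda_*}\ell\,\E\Big[\xi\cdot\Big(\nu V(\ell)-\int_0^\ell\Pi\dd s\Big)\Big]+o(1/J).
\]
By \eqref{cont}, the terms containing the velocity cancel. We are left with
\begin{equation}\label{cancel}
\E\int FP=-\frac{4\pi\lambda_*}\ell\,\E\Big[\xi\cdot\int_0^\ell\Pi\dd s\Big]+o(1/J)\le\sqrt{2\pi}\,\frac{\Lambda(\ell)}\ell+o(1/J).
\end{equation}
The last inequality uses $2\lambda_*\le1$, \eqref{xi} and \eqref{apriori}.

\emph{Step 4. A lower bound.} By Lemma \ref{lem-beta}(i) and \eqref{delta},
\[
\int FP\ge\frac{7e^{-\delta}}{r_\ell}\,\frac M{\sqrt{M+M_0}}\ge\frac{7e^{-\delta}}{r_\ell}\big(\sqrt M-\sqrt{M_0}\big).
\]
Since $\sqrt{M_0}/r_\ell=e^{-L/4}=o(1/J)$, the lemma follows from \eqref{cancel} and \eqref{apriori}.
\end{proof}

\subsection{Summation over the levels}

\begin{proof}[Proof of Proposition \ref{prop-inner}]
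For $S\in[y_0J,y_1J]$, put
\[
\Sigma(t,x)=\int_{y_0J}^S\phi_\ell(t,x)\,\frac{\mathrm d\ell}{r_\ell}.
\]
We first show that $\Sigma$ reconstructs the pressure. For every real $\delta'$, a change of variables gives
\[
\int_\RR\beta\big(\log(Pr_\ell)+\delta'\big)\frac{\mathrm d\ell}{r_\ell}=e^{\delta'}c_\beta P .
\]
Since $\beta$ is nondecreasing, \eqref{delta} gives $0\le\Sigma\le e^{2\delta}c_\beta P$. Also $\Sigma=0$ unless $y_0J-L\le s\le S+L$.

Suppose now that $y_0J+L\le s\le S-L$. Then $\chi=1$ for $|\ell-s|\le L-1$, and therefore
\[
\Sigma\ge e^{-\delta}\int_{|\ell-s|\le L-1}\beta\big(\log(Pr_\ell)-\delta\big)\frac{\mathrm d\ell}{r_\ell}.
\]
The omitted range $\ell>s+L-1$ would contribute at most $e^{1-L}/r$ to this integral. The omitted range $\ell<s-L+1$ would contribute at most $c_\beta P$, and nothing unless $Pr>e^{L-1}$. Hence
\[
|\Sigma-c_\beta P|\le C\Big(\delta P+\frac{e^{-L}}r+P\,\one_{\{Pr>e^{L-1}\}}\Big).
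\]

We integrate against $\mathrm dx/r$. By \eqref{P1} and Lemma \ref{lem-tail}, these three terms contribute $o(1)$. By \eqref{P1}, so do the two remaining zones of width $2L$ around $s=y_0J$ and $s=S$. Thus, uniformly in $S$,
\[
\E\Big|2\pi c_\beta\int_{y_0J}^S\Pi\dd s-\int\Sigma\,\frac nr\dd x\Big|\to0 .
\]

On the other hand, \eqref{AB} and Lemma \ref{lem-level} give
\[
\E\Big|\int\Sigma\,\frac nr\dd x\Big|\le(1+o(1))\sqrt{2\pi}\int_{y_0J}^S\frac{\E\sqrt{M_\ell}}{r_\ell}\dd\ell\le\frac{2\pi}7\int_{y_0J}^S\frac{\Lambda(\ell)}\ell\dd\ell+o(1).
\]
Combining these two estimates with \eqref{apriori} at $y_0J$, we obtain
\[
\Lambda(S)\le C_0y_0^{1/2}+o(1)+\theta\int_{y_0J}^S\frac{\Lambda(\ell)}\ell\dd\ell\qquad\text{for }y_0J\le S\le y_1J .
\]
Gr\"onwall's lemma gives $\Lambda(S)\le(C_0y_0^{1/2}+o(1))(y_1/y_0)^\theta$ on this interval. For $S\le y_0J$ we use \eqref{apriori}. Therefore
\[
\limsup_{\e\to0}\ \sup_{0\le S\le y_1J}\Lambda(S)\le C_0\,y_0^{1/2-\theta}.
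\]
By Lemma \ref{lem-beta}(iii), $\theta<1/2$. Letting $y_0\to0$ completes the proof.
\end{proof}

\subsection{End of the proof}

Apply Proposition \ref{prop-limit} with $\lambda=1$ and $q\in C_c^\infty(0,y_*)$. By \eqref{AW},
\[
4\pi\,\E\Big[\Theta_i\cdot\int Jh\,(\nu X-\Pi)\dd s\Big]\to\langle\cF,\Theta\rangle .
\]
By \eqref{Jh}, the function $Jh$ has uniformly bounded total variation, and it is supported in $(0,y_1J)$ for some $y_1<y_*$. Integration by parts and Proposition \ref{prop-inner} give
\[
\E\Big|\int Jh\,\Pi\dd s\Big|\le\int|Jh'(s)|\,\Lambda(s)\dd s\to0 .
\]
Hence $4\pi\nu\iiint q\,\Theta\cdot\cX=\langle\cF,\Theta\rangle$ for every such $q$ of integral one. This means that $4\pi\nu\,\cX=\cF$ for a.e.\ $y\in(0,y_*)$. Substituting into \eqref{almost}, we find
\[
v=\frac1{4\pi}\Big(\frac1\mu+\frac{y_*}\nu\Big)(\rho f-\nabla\rho^\gamma)\qquad\text{a.e.\ on }\{\rho>0\}.
\]
By \eqref{ystar}, this is \eqref{Darcy} with the permeability \eqref{K}. The other conclusions were obtained in Section \ref{sec2} for all $\alpha>1$. Theorem \ref{thm2} is proved. \qed

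\end{document}
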